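# Motivation dynamics can execute every finite-state mission

Claude

*Autonomous unpublished manuscript*

**Abstract.** Motivation dynamics, introduced by Reverdy and Koditschek, steers a robot by a convex combination of task vector fields whose weights follow a model of decision making in honeybee swarms. It was proposed as a smooth alternative to hybrid controllers synthesized from temporal logic, but its guarantees have concerned two tasks. We show that the original model has a stable deadlock, for all values of its three parameters, when three or more goals form a regular polygon. We then keep the navigation and decision equations and change the valuation, giving it a short memory of past motivation. We prove that the resulting smooth system executes any finite-state program of navigation tasks among obstacles, for every measurable sensor signal and from almost every initial state of robot and controller. For a generic patrol of any number of goals in any prescribed order, one hyperbolic limit cycle attracts almost every state. It follows also that every realizable temporal logic specification on goals and sensor readings can be met by motivation dynamics.

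## 1. Introduction

A patrolling robot must visit a list of places in order, avoid obstacles, and sometimes change its plan in response to what it senses. The established solution is to state the mission in linear temporal logic (LTL), synthesize an automaton, and let the automaton switch among continuous controllers [9]. Reverdy and Koditschek [14] asked whether a smooth dynamical system can do this work instead. In their *motivation dynamics*, each task has a value, the values drive the honeybee decision model of [11, 17], and the resulting motivations weight the task vector fields.

The mission stated in [14] is to visit $N$ goals repeatedly in a specified order. The analysis there treats two goals in the plane without obstacles. It gives a Hopf bifurcation and, subject to a hyperbolicity conjecture, a locally stable limit cycle. More tasks, obstacles, the size of the basin, and the relation to temporal logic are left open.

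We address all four questions. Proposition 3.1 shows that the model needs to be changed: with three or more symmetrically placed goals, its deadlock never loses stability. Our change concerns only the input to the value equation, and it uses $N-1$ additional filter states. Theorem 2.2 shows that the modified system executes an arbitrary finite program from almost every initial state. Theorem 2.3 gives an almost globally attracting limit cycle for patrols, and Theorem 2.4 treats temporal logic missions.

Later work on motivation dynamics introduced general valuation functions and demonstrated a two-goal patrol on a physical robot [15], and considered tasks that are themselves periodic [19]. Reina et al. [12] observed that the bifurcation structure of the honeybee model does not carry over from two options to three. Reverdy [13] built an $N$-option decision mechanism from a tree of binary decisions. We know of no earlier proof that such a closed loop performs a general patrol. A different decision model has recently been used to resolve deadlocks among several robots [18].

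In other fields it is known that differential equations can simulate automata when suitably initialized [2, 7]. Ashwin and Postlethwaite [1] realize directed graphs as excitable networks, but they do not exclude other attractors, even for trajectories that start near a node. The ingredients of our valuation are also known. Positive feedback as a remedy for dithering goes back to Houston and Sumida [6]. Self-excitation, memory, and a "condition of satisfaction" are combined in the model of serial order of Sandamirskaya and Schöner [16]. Handing over control at a goal is the idea of sequential composition [4]. The high-gain reduction follows [11, 14].

Our contribution is the global closed-loop guarantee. A smooth controller has mixed states, a mixture of navigation fields can have spurious sinks, and feedback through the body can stabilize indecision. We show that every solution that fails to execute the program is eventually confined to one of three kinds of region. Each has a uniformly expanding direction, so these solutions form a null set.

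Section 2 gives the model and results, and Section 3 exhibits the deadlock. Section 4 eliminates the fastest variables. Section 5 proves the execution theorem. Sections 6 and 7 construct the limit cycle and show that it persists. Section 8 treats temporal logic, and Section 9 concludes.

## 2. Model, Problem Statement, and Formal Results

### 2.1. Model

**Body and tasks.** The body state $x$ lies in a compact set $\mathcal D\subset\mathbb R^d$. A *signal* is a measurable function $u$ from $[0,\infty)$ to a fixed compact subset of $\mathbb R^d$. There are $N\ge2$ tasks. Task $i$ is given by a coordinate projection $P_i$ and a smooth function $\varphi_i$ on the range of $P_i$. Its vector field is
$$F_i(x,u)=-\nabla\varphi_i(P_ix)+(I-P_i)(u-x).$$
For $P_i=I$ this is an ordinary navigation task. The second term lets a task copy sensor data into a register. We make two assumptions.

- **(A1)** $\mathcal D$ is forward invariant under $\dot x=\sum_i m_i(t)F_i(x,u(t))$ for all signals and all continuous weights $m_i\ge0$.
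- **(A2)** The critical points of $\varphi_i$ in $P_i\mathcal D$ are nondegenerate.

Both hold if $\mathcal D$ has smooth boundary, every $P_i=I$, and every $\varphi_i$ is a *navigation function* [8]. By this we mean a Morse function with a single local minimum whose negative gradient points strictly inward on the boundary. Obstacles are holes in $\mathcal D$, so (A1) excludes collisions.

**Programs.** An *outcome* $a$ consists of a task $i(a)$ and a critical point $x_a\in P_{i(a)}\mathcal D$ of $\varphi_{i(a)}$ with positive definite Hessian. A *program* consists of the tasks and a successor $j(a)\ne i(a)$ for each outcome. Different tasks may have the same vector field, so goals may be repeated.

**Internal states.** Let $\Delta^N$ be the probability simplex in $\mathbb R^{N+1}$. As in [14], the motivation is $(m_1,\dots,m_N,m_U)\in\Delta^N$, where $m_U$ is the undecided part, and the values are $v\in(0,\infty)^N$. We add a *trace* $w\in\Delta^{N-1}$, which is a running average of the motivation. With $e_i$ the standard basis of $\mathbb R^N$, put
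$$z=(x,w),\qquad G_i(z,u)=(F_i(x,u),\,e_i-w).$$
The state space is $\mathcal M=\mathcal D\times\Delta^{N-1}\times\Delta^N\times(0,\infty)^N$, with Lebesgue measure.

### 2.2. Model Dynamics

Fix a smooth nonincreasing function $\chi$ equal to $4$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Given a tolerance $\rho>0$, define
$$d_a(z)=\big(|P_{i(a)}x-x_a|^2+|w-e_{i(a)}|^2\big)^{1/2},\qquad g_a=\chi(d_a/\rho),\qquad c(z)=\sum_a g_a(z)\,e_{j(a)}.$$
We call $B_a=\{d_a\le\rho\}$ a *guard* and $c$ the *cue*. For small $\rho$ the guards are disjoint, so the cue always has the form $ge_j$ with $0\le g\le4$. The dynamics are
$$\dot z=\sum_i m_iG_i(z,u),\tag{2.1}$$
$$\dot m_i=v^*v_i\,m_U(1+m_i)-\frac{m_i}{v^*v_i}-\sigma m_i(1-m_i-m_U),\tag{2.2}$$
$$\dot v_i=\lambda\big(\epsilon+m_i+c_i(z)-v_i\big).\tag{2.3}$$
The $x$-component of (2.1) and the decision equation (2.2) are those of [14]. In (2.3), the input $\varphi_i(x)$ used there is replaced by $\epsilon+m_i+c_i(z)$. A task is thus valuable when it is under way, or when its predecessor has just been completed. Solutions remain in $\mathcal M$ for all $t\ge0$.

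### 2.3. Formal Problem Statement and Results

**Definition 2.1.** A *run* of a solution is a division of a half-line $[t_0,\infty)$ into finitely or infinitely many *legs* $[t_{k-1},t_k)$, labeled by tasks $i_k$, such that:

1. $m_{i_k}\ge1-\rho$ on $[t_{k-1}+\rho,\,t_k)$;
2. if $t_k<\infty$, then $z(t_k)\in B_a$ for an outcome $a$ of task $i_k$, and $i_{k+1}=j(a)$.

In an infinite run every task is completed to within $\rho$ and is followed by the correct successor. Since $\frac d{dt}(1-w_i)\ge-(1-w_i)$, each leg after the first has length at least $\log\frac{1-\rho}\rho$.

We say that a statement holds *for well-separated parameters* if it holds for all $\rho\le\rho_0$, all $\sigma\ge\sigma_0(\rho)$, and all $0<\epsilon\le\epsilon_0(\rho,\sigma)$, with
$$v^*=\lambda=\epsilon^{-3}.$$
The thresholds depend on the program but not on the signal.

**Theorem 2.2.** *For every program the following hold for well-separated parameters.*

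*(a) For each task $i$ there is a nonempty open set $\mathcal R_i$ of internal states $(w,m,v)$ such that, for every signal, every solution starting in $\mathcal D\times\mathcal R_i$ has a run with $t_0=0$ and $i_1=i$.*

*(b) For every signal there is a null set $\mathcal N\subset\mathcal M$ such that every solution starting outside $\mathcal N$ has an infinite run. If it starts in $\mathcal D\times\mathcal R_i$, the run in (a) is infinite.*

A *patrol* is a program in which every $P_i=I$, task $i$ has a single outcome $x_i^*$ interior to $\mathcal D$, and its successor is $i+1$ modulo $N$. The dynamics are then autonomous. A patrol is *regular* if each $x_{i-1}^*$ lies in the basin of $x_i^*$ under $-\nabla\varphi_i$. For a navigation function this basin is open and has full measure, so regularity is generic.

**Theorem 2.3.** *For a regular patrol and well-separated parameters, (2.1)–(2.3) has a hyperbolic stable limit cycle that attracts almost every point of $\mathcal M$. In each period the robot passes within $\rho$ of $x_1^*,\dots,x_N^*$, in this order.*

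For the last result, fix a workspace with $M$ goals, a navigation function for each, and $\nu$ sensors with values $u_l(t)\in[-1,1]$. In round $k$ the robot visits a goal $o_k$ and obtains a reading $b_k\in\{-1,1\}^\nu$. A *mission* is an $\omega$-regular set $\mathcal L$ of sequences $(o_k,b_k)_{k\ge1}$, such as the set defined by an LTL formula. It is *realizable* if some rule choosing $o_k$ from $b_1,\dots,b_{k-1}$ produces only sequences in $\mathcal L$.

A solution *performs* a sequence $(o_k,b_k)$ if its run contains legs $I_1,I_2,\dots$, in this order, with two properties. Throughout $I_k$ the robot is within $C\rho$ of goal $o_k$, where $C$ depends only on the program. Also, $b_{k,l}=\pm1$ whenever $\pm u_l\ge\frac12$ throughout $I_k$. An ambiguous signal may be read either way.

**Theorem 2.4.** *For every realizable mission $\mathcal L$ there are a program and a task $i$ such that, for well-separated parameters and every signal, almost every solution starting in $\mathcal D\times\mathcal R_i$ performs a sequence in $\mathcal L$. Almost every solution starting anywhere in $\mathcal M$ performs a suffix of a sequence in $\mathcal L$.*

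The exceptional sets cannot be removed in general. For a patrol on a convex domain, for instance, $\mathcal D\times\Delta^{N-1}\times\Delta^N\times[\epsilon,6]^N$ is compact, convex, and forward invariant, so it contains an equilibrium.

## 3. An Illustrative Example: Deadlock with Three or More Goals

**Proposition 3.1.** *Let $x_1^*,\dots,x_N^*$, $N\ge3$, be the vertices of a regular polygon on the unit circle. Consider the model of [14], consisting of (2.2) and*
$$\dot x=\sum_im_i(x_i^*-x),\qquad \dot v_i=\lambda\big(\tfrac12|x-x_i^*|^2-v_i\big).$$
*For all $\sigma,\lambda,v^*>0$ it has an exponentially stable equilibrium with $x=0$.*

*Proof.* Put $\tilde v=v^*/2$. The function
$$E(\mu)=\tilde v(1-N\mu)(1+\mu)-\mu/\tilde v-\sigma(N-1)\mu^2$$
has negative derivative on $[0,1/N]$ and a zero $\mu$ in the interior of that interval. Then $x=0$, $m_i=\mu$, $v_i=\frac12$ is an equilibrium.

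Its linearization splits into Fourier modes in the index $i$. The constant mode has eigenvalues $E'(\mu)$ and $-\lambda$. On the remaining modes,
$$\delta\dot x=-N\mu\,\delta x+\sum_i\delta m_i\,x_i^*,\quad \delta\dot m_i=-a_1\delta m_i+2\mu a_2\,\delta v_i,\quad \delta\dot v_i=-\lambda(x_i^*\cdot\delta x+\delta v_i),$$
where
$$a_1=1/\tilde v+\sigma(N-2)\mu-\tilde vm_U,\qquad a_2=2/\tilde v+\sigma(N-1)\mu.$$
From $E(\mu)=0$ and $\mu<\frac13$ we get $\tilde vm_U\le\frac14\big(1/\tilde v+\sigma(N-1)\mu\big)$. Since $N-2\ge(N-1)/2$, it follows that $a_1\ge a_2/4>0$.

Harmonics other than the first have eigenvalues $-a_1$ and $-\lambda$. Because $\sum_ix_i^*x_i^{*T}=\frac N2I$, the first harmonic together with $\delta x$ gives two copies of the characteristic polynomial
$$(s+N\mu)(s+a_1)(s+\lambda)+N\mu\lambda a_2.$$
The product of its two middle coefficients is at least $9N\mu\lambda a_1$, and its constant term is at most $5N\mu\lambda a_1$. The Routh–Hurwitz criterion gives stability. ∎

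## 4. Reduction in the Limit $\epsilon\to0$

We return to (2.1)–(2.3). Write $m=(m_1,\dots,m_N)$ and set
$$S=1-m_U,\qquad n=m/S\in\Delta^{N-1},\qquad y=v^*m_U,\qquad q=|n|^2.$$
In these terms $\dot w=S(n-w)$. Define
$$A=\sum_k(n_k+c_k)(1+n_k)\ge1+q,\qquad Y=\frac{1-q}A,$$
$$f_k(n,c)=Y(n_k+c_k)(1+n_k)-n_k(1-n_k).$$
The *reduced system* for $Z=(z,n)$, abbreviated $\dot Z=X(Z,u)$, is
$$\dot z=\sum_in_iG_i(z,u),\qquad \dot n=\sigma f(n,c(z)).\tag{4.1}$$
The fast variables are $\xi_1=v-n-c(z)$ and $\xi_2=y-\sigma Y$. The pair $(Z,\xi)$ is a smooth coordinate system wherever $S>0$.

**Lemma 4.1.** *Fix a small $\rho$ and any $\sigma$. There is a constant $K$, independent of $\epsilon$ and $u$, such that for small $\epsilon$ the set*
$$\Omega=\big\{\min_kv_k\ge\epsilon/2,\ \ |\xi_1|_\infty\le2\epsilon,\ \ |\xi_2|\le5(\sigma+1)(N+1)\epsilon\big\}\subset\mathcal M$$
*is forward invariant and is entered by every solution. In $\Omega$ we have $m_U\le K\epsilon^3$ and $|\dot Z-X|\le K\epsilon$.*

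*Let $\delta$ denote the difference between two solutions with the same signal that lie in $\Omega$ from time $T$ on. Then*
$$|\delta\dot Z-\delta X|\le K\big(|\delta\xi|+\epsilon|\delta Z|\big),\qquad |\delta\xi(t)|\le K\epsilon|\delta Z(t)|+Ke^{-(t-T)/(4\epsilon^3)}|\delta\xi(T)|.\tag{4.2}$$
*The same bounds hold for solutions of the variational equation.*

*Proof.* See Appendix A. ∎

**Lemma 4.2.** *Let $c=ge_j$ with $0\le g\le4$, let $i\ne j$, and put $r=1-n_i-n_j$.*

1. *If $g=0$, then $f_k=2n_k(n_k-q)/(1+q)$. The zeros of $f$ are the barycenters of the faces of $\Delta^{N-1}$, and $\nabla q\cdot f>0$ elsewhere.*
2. *If $n_j\ge\frac12$, then $f_j\ge n_j(1-n_j)(2n_j-1)$.*
3. *For $k\ne i,j$ we have $f_k=n_k\Gamma_k$, where $\Gamma_k=Y(1+n_k)-1+n_k$. If $r\le\frac1{20}$, then $\Gamma_k\le-\frac12$.*
4. *If $r=0$, then $f_j=n_j(1-n_j)h(n_j,g)$, where*
$$h(s,g)=\frac{(s+g)(1+s)-(1-s)(2-s)}{(s+g)(1+s)+(1-s)(2-s)}.$$
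*On $[0,1]\times[0,4]$ we have $\partial_sh>0$ and $h(s,g)\ge s-3\max(2-g,0)$. Also $h(s,4)\ge\frac13$.*
5. *With $s=1-n_i$, we have $-f_i=s\big(\frac{g-2}{g+2}+O(s)\big)$.*

*Proof.* Item 1 follows by substitution and the identity $\sum_kn_k^2(n_k-q)=\sum_kn_k(n_k-q)^2$.

For item 2, note that $f_j$ is nondecreasing in $g$. Apply item 1 and the bound $q\le n_j^2+(1-n_j)^2$.

In item 3, $q\ge(1-r)^2/2$ gives $Y\le(1-q)/(1+q)<0.4$. Hence $\Gamma_k\le0.42-0.95$.

For item 4, substitute $1-q=2n_j(1-n_j)$. The first product in $h$ has positive derivative in $s$, the second has negative derivative, and they do not vanish together. Hence $\partial_sh>0$. The remaining bounds follow from $0\le\partial_gh\le3$, $h(s,2)=3s/(s^2+2)\ge s$, and $h(0,4)=\frac13$.

Item 5 follows from $1-q=2s+O(s^2)$ and $A=2+g+O(s)$. ∎

## 5. Execution from Almost Every Initial State

### 5.1. Preliminary estimates

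The speed of $z$ is bounded independently of the parameters. Hence there is $\tau\in(0,1)$, depending only on the program, such that for small $\rho$ it takes longer than $\tau$ to travel between two different sets $\{d_a\le2\rho\}$.

We use two more small constants. The first, $\theta<\frac13$, depends only on the program and is fixed in Lemma 5.3. The second, $\eta\ll\rho$, is chosen after $\rho$ and before $\sigma$. The order of choice is therefore $\tau,\theta,\rho,\eta,\sigma,\epsilon$. Constants in this section depend only on the program, except that $C_\eta$ may depend on $\rho,\eta$, and constants multiplying powers of $\epsilon$ may depend on $\rho,\eta,\sigma$.

**Lemma 5.1.** *Solutions in $\Omega$ have the following properties.*

- **(C)** *While the cue is a multiple of $e_j$, possibly zero, the inequality $n_j\ge1-\eta^3$ is preserved. It is reached from $n_j\ge\frac23$ within time $C_\eta/\sigma$.*
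- **(E)** *While the cue is a multiple of $e_j$, once $r=1-n_i-n_j\le\frac1{20}$ we have $\dot r\le-\sigma r/2+O(\epsilon)$.*
- **(M)** *While $n_{i(a)}\ge1-\eta$ and $\rho/4\le d_a\le2\rho$, the distance $d_a$ decreases at a rate bounded away from zero.*
- **(T)** *If the solution is in $\Omega$ on $[t-\tau,t]$ and $z(t)\in B_a$, then $n_{i(a)}\ge\frac{19}{20}$ at some time in $[t-\tau,t-\tau/2]$.*

*Proof.* By Lemma 4.2(2), $\dot n_j\ge\frac29\sigma\eta^3-O(\epsilon)$ when $\frac23\le n_j\le1-\eta^3$. This gives (C). Lemma 4.2(3) gives (E).

Since the Hessian at $x_a$ is positive definite, $\dot d_a\le-d_a/C+C\eta$ under the hypotheses of (M). This gives (M).

For (T), write $i=i(a)$. Since $\frac12\le S\le1$,
$$\tfrac d{dt}(1-w_i)\ge\tfrac12(1-n_i)-(1-w_i).$$
If the conclusion failed, we would have $1-w_i(t)\ge\tau e^{-\tau}/80>\rho$, contradicting $z(t)\in B_a$. ∎

We also need a standard fact about gradient-like systems, proved in Appendix B.

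**Lemma 5.2.** *Let $F$ be a continuous vector field with finitely many zeros on a compact set. Let $V$ be a $C^1$ function with $\nabla V\cdot F<0$ at all other points of the set. For each $\theta_1>0$ there is $e>0$ such that every Lipschitz curve $p(t)$, $t\ge0$, in the set with $|\dot p-F(p)|\le e$ eventually stays within $\theta_1$ of a single zero.*

### 5.2. Stalled solutions form a null set

A solution *stalls* if, from some time $T$ on, it lies in $\Omega$ and satisfies one of the following conditions.

- **(S1)** $z$ is in no guard, and $n$ is within $\theta$ of the barycenter of a fixed face with at least two vertices.
- **(S2)** $z$ is in no guard. For a fixed $i$, we have $n_i\ge1-\eta$, and $P_ix$ is within $\theta$ of a fixed critical point of $\varphi_i$ in $P_i\mathcal D$ that is not a local minimum.
- **(S3)** For a fixed outcome $a$, with $i=i(a)$ and $j=j(a)$, the point $z$ is in no guard other than $B_a$, and
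$$1-n_i-n_j\le\sqrt\epsilon,\qquad \eta^3/2\le n_j\le\tfrac23.$$

These describe a tie among motivations, a body caught at a saddle, and a handover that never finishes.

**Lemma 5.3.** *For each signal, the initial states of stalling solutions form a null set.*

*Proof.* We may take $T$ to be an integer. The time-$T$ map is the restriction of a diffeomorphism, and there are finitely many faces, critical points, and outcomes. It therefore suffices to fix one condition and show that the Borel set of states at time $T$ whose solutions satisfy it thereafter is null. By Fubini's theorem, it is enough that this set meets each line in a fixed direction at most once, in some smooth coordinates.

Suppose two such solutions lie on one line at time $T$. In each case we find bounded nonnegative functions $\alpha,\beta$ with $\alpha(T)>0=\beta(T)$, and a constant $\kappa>0$, such that almost everywhere
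$$\dot\alpha\ge\kappa\alpha-\tfrac\kappa4(\alpha+\beta),\qquad \dot\beta\le\tfrac\kappa4(\alpha+\beta).\tag{5.1}$$
Then $\frac d{dt}(\alpha-\beta)\ge\frac\kappa2(\alpha-\beta)$, which contradicts boundedness.

*Case (S1).* Let $J$ be the vertex set of the face. In the coordinates $(Z,\xi)$, take lines on which only $n$ varies, in a direction tangent to the face. Since $\delta\xi(T)=0$, (4.2) gives
$$\delta\dot Z=\delta X+O(\epsilon)|\delta Z|.\tag{5.2}$$
Put $\kappa_0=2/(|J|+1)$. By Lemma 4.2(1), the derivative of $f$ at the barycenter multiplies $\delta n_k-\delta n_l$ by $\kappa_0$ for $k,l\in J$. It multiplies $\delta n_k$ by $-\kappa_0$ for $k\notin J$. Set
$$\alpha=\max_{k,l\in J}|\delta n_k-\delta n_l|,\qquad \beta=|\delta z|+\sum_{k\notin J}|\delta n_k|.$$
As $\sum_k\delta n_k=0$, the sum $\alpha+\beta$ is comparable to $|\delta Z|$. Apart from the linear terms just described, $\dot\alpha$ and $\dot\beta$ are bounded in absolute value by $(C\sigma\theta+C+O(\epsilon))(\alpha+\beta)$. Thus (5.1) holds with $\kappa=\sigma\kappa_0$ when $\theta$ is small and $\sigma$ is large.

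*Case (S2).* In the original coordinates, take lines on which only $x$ varies. The cue vanishes along both solutions, so they have the same $m(t)$. Hence
$$\delta\dot x=H\delta x+O(\theta+\eta)|\delta x|,$$
where $H=(-\nabla^2\varphi_i)\oplus(-I)$ is evaluated at the critical point. This matrix is symmetric and has a positive eigenvalue. Let $\alpha$ and $\beta$ be the norms of the components of $\delta x$ in its positive and negative eigenspaces, and direct the line along the former. For small $\theta$ and $\eta$, (5.1) holds with $\kappa$ the least positive eigenvalue.

*Case (S3).* Describe $n$ by $\zeta=\log\frac{n_j}{1-n_j}$ and $\hat n=(n_k)_{k\ne i,j}$. Take lines on which $z,\hat n,\xi$ are fixed, so that (5.2) holds again.

In the reduced system, $\dot\zeta/\sigma$ is a smooth function of $(\zeta,\hat n,g_a(z))$ that equals $h(n_j,g_a)$ at $\hat n=0$. By Lemma 4.2(4), its $\zeta$-derivative is at least some $\kappa_0(\eta)>0$ on the region (S3), whatever the value of $g_a$. By Lemma 4.2(3), for $k\ne i,j$,
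$$\delta f_k=\Gamma_k\,\delta n_k+O(\sqrt\epsilon)|\delta Z|,\qquad \Gamma_k<0.$$
With $\alpha=|\delta\zeta|$ and $\beta_0=|\delta\hat n|+|\delta z|$, we obtain
$$\dot\alpha\ge(\sigma\kappa_0-O(\epsilon))\alpha-\sigma C_\eta\beta_0,\qquad \dot\beta_0\le C_\eta(\alpha+\beta_0).$$
Set $\beta=4C_\eta\beta_0/\kappa_0$. For large $\sigma$, (5.1) holds with $\kappa=\sigma\kappa_0$. ∎

### 5.3. One leg of a run

Call a state *$i$-ready* if it lies in $\Omega$, $n_i\ge1-\eta^3$, and $w_k<1-\rho$ for all $k\ne i$.

**Lemma 5.4.** *Let a solution be $i$-ready at time $t_0$. Then either it stalls with $n_i\ge1-\eta$ for all $t\ge t_0$, or there are $t_1>t_0$ and an outcome $a$ of task $i$, with successor $j=j(a)$, such that:*

1. *$n_i\ge1-\eta$ on $[t_0,t_1]$, and $z(t_1)\in B_a$;*
2. *at some time in $[t_1,t_1+\rho]$ we have $n_j=\frac23$ and $d_a\le2\rho$;*
3. *$n_j\ge1-\eta^3$ on $[t_1+\rho,t_1+\tau]$, and the state is $j$-ready at $t_1+\tau$.*

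*Proof.* Put $s=1-n_i$, and let $t_1\le\infty$ be the first time at which $s=\eta$. Up to $t_1$ the inequalities $w_k<1-\rho$, $k\ne i$, persist. Thus $z$ can meet only guards of task $i$.

Suppose it meets none. Then (C) gives $s\le\eta^3$, so $t_1=\infty$ and eventually $|w-e_i|\le\rho/2$. Since $P_i\dot x=-\nabla\varphi_i(P_ix)+O(\eta)$, Lemma 5.2 eventually confines $P_ix$ to within $\min(\theta,\rho/2)$ of one critical point. This point is not a local minimum, because no guard is met. The solution satisfies (S2).

Otherwise let $B_a$ be the first guard met, at time $t_a$. By (C), $s(t_a)\le\eta^3$. By (M), $z$ remains in $B_a$ and $g(t)=g_a(z(t))$ is nondecreasing on $[t_a,t_1)$.

*The commitment is released.* Suppose $t_1=\infty$. Then (M) gives $g=4$ eventually, so $v=e_i+4e_j+O(\eta)$. Summing the exact equations (2.2), and using $S^2-|m|^2\ge2m_i(S-m_i)$, gives
$$\tfrac d{dt}(S-m_i)\ge(4-C\eta)y-(\sigma+2\epsilon^2)(S-m_i),$$
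$$\dot m_U\ge-(6+C\eta)y+2\sigma m_i(S-m_i)+\epsilon^3m_i/v_i.$$
Hence the bounded quantity $5(S-m_i)+3m_U$ has derivative at least $\epsilon^3$ for all large $t$. This is impossible, so $t_1<\infty$.

*The handover is completed.* Let $t'\in[t_a,t_1)$ be the last time before $t_1$ at which $s=\eta^3$. Then $\dot s(t')\ge0$, so Lemma 4.2(5) gives $g(t')\ge2-C\eta^3$. By monotonicity, $g(t_1)$ satisfies the same bound. Since $|\dot g|\le C/\rho$, we have $g\ge2-\eta/12$ for a time after $t_1$ that is independent of $\sigma$ and $\epsilon$.

On $[t_a,t_1+\tau]$ the cue is a multiple of $e_j$, so (E) gives $r\le\eta^3$ there. In particular $n_j(t_1)>\eta/2$. While $g\ge2-\eta/12$ and $\eta/2\le n_j\le\frac23$, Lemma 4.2(4) gives $h(n_j,g)\ge\eta/4$, and therefore
$$\dot n_j\ge\sigma\big(\eta^2/24-C\eta^3\big)-O(\epsilon)\ge\sigma\eta^2/30.$$
For large $\sigma$, the coordinate $n_j$ thus reaches $\frac23$ within time $C_\eta/\sigma$ of $t_1$. This proves item 2. Property (C) then gives $n_j\ge1-\eta^3$ on $[t_1+\rho,t_1+\tau]$. Finally, for $k\ne j$,
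$$w_k(t_1+\tau)\le\eta+e^{-(\tau-\rho)/2}<1-\rho.\qquad∎$$

### 5.4. Recovery from an arbitrary state

**Lemma 5.5.** *Every solution either stalls or becomes $i$-ready for some $i$.*

*Proof.* Consider the solution after it has entered $\Omega$. At least one of three cases occurs.

*It is eventually in no guard.* Apply Lemma 5.2 to $n$ with $V=-q$. Then $n$ eventually stays within $\theta$ of one barycenter. If this is not a vertex, (S1) holds. If it is $e_i$, then (C) and $\dot w=S(n-w)$ make the state $i$-ready.

*It visits two different guards.* Then at some time $t$ it enters a guard $B_a$ after spending $[t-\tau,t)$ in no guard. Let $i=i(a)$. By (T) and (C), $n_i(t)\ge1-\eta^3$. Also $w_k(t)\le\rho$ for $k\ne i$. The state is $i$-ready.

*It visits only one guard $B_a$, and does so at arbitrarily late times.* Put $i=i(a)$ and $j=j(a)$. The cue is always a multiple of $e_j$. By (T) and (E), eventually $r\le\sqrt\epsilon$.

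If ever $n_j\ge\frac23$, then by (C) the trace would settle near $e_j$, which would end the visits to $B_a$. Hence $n_j<\frac23$ throughout, and eventually $w_k<\frac34$ for all $k\ne i$. After that, either $n_i\ge1-\eta^3$ at some time and the state is $i$-ready, or $n_j\ge\eta^3-\sqrt\epsilon\ge\eta^3/2$ forever and (S3) holds. ∎

*Proof of Theorem 2.2.* From an $i$-ready state, repeated application of Lemma 5.4 produces a run beginning with task $i$, because $n_i\ge1-\eta$ implies $m_i\ge1-\rho$ in $\Omega$. The run is infinite unless the solution stalls.

Take $w$ at the barycenter of $\Delta^{N-1}$, so that $c=0$ for all $x$. Take an interior $n$ with $n_i>1-\eta^3$, and set $y=\sigma Y$ and $v_k=n_k+\epsilon$. All internal states in a small neighborhood $\mathcal R_i$ of this one are $i$-ready for every $x$. This proves (a).

Let $\mathcal N$ be the null set of Lemma 5.3. Lemma 5.5 then gives (b). ∎

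## 6. A Limit Cycle of the Reduced System for Large $\sigma$

Consider a regular patrol. Index outcomes by their tasks and put $p_i=(x_i^*,e_i)$, so that $d_i=|z-p_i|$.

**Lemma 6.1.** *For small $\rho$ and large $\sigma$, the reduced system (4.1) has a periodic orbit $\gamma_0$ with the following properties.*

1. *It passes within $\rho/2$ of $p_1,\dots,p_N$ in order, and all $n_k$ and $w_k$ are positive on it.*
2. *Its return map on a suitable transverse section has derivative of norm at most $\frac12$.*
3. *It attracts every point of the compact set $\mathcal K=\{d_N\le2\rho,\ n_1=\frac23\}$.*

*Proof.* Fix $i$ and put $j=i+1$. We show that one leg acts as a contraction. Its duration is determined by an entry–exit relation of the kind familiar from delayed loss of stability [5].

*Step 1: the limiting leg.* Let $\Phi^t$ be the flow of $G_i$. By regularity, a fixed compact neighborhood of $p_{i-1}$ lies in the basin of the hyperbolic sink $p_i$. On this neighborhood $|D\Phi^t|\le Ce^{-\kappa t}$ for some $\kappa>0$. The constants in this step are independent of $\rho$.

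Put $\omega=(g_i-2)/(g_i+2)$. This function equals $-1$ outside $B_i$ and $\frac13$ where $d_i\le\rho/2$. It lies between these values everywhere, and $|\nabla\omega|\le C/\rho$.

Let $d_{i-1}(z)\le3\rho$. The $w$-component shows that $\Phi^tz$ first enters $B_i$ at a time $T_0\ge\log(1/\rho)$. From time $T_0+C$ on it satisfies $d_i\le\rho/8$. Hence
$$\int_0^{T}\omega(\Phi^tz)\,dt=0$$
has a unique positive solution $T=T(z)$, and the integral is negative at earlier times. Moreover $T\ge4T_0$, so for small $\rho$ we have $T>2$ and $d_i(\Phi^Tz)\le\rho/8$.

Differentiating the integral gives
$$|\nabla T|\le3\int_{T_0}^\infty\frac C\rho\,e^{-\kappa t}\,dt\le\frac C\rho\,e^{-\kappa T_0}.$$
Let $Q(z)=\Phi^{T(z)}z$. Since $|G_i(Q(z))|\le C\rho$,
$$|DQ|\le|D\Phi^T|+C\rho\,|\nabla T|\le C\rho^\kappa\le\tfrac18\tag{6.1}$$
for small $\rho$. Fix such a $\rho$.

Let $L\ge1$ bound the fields $G_k$ and $f$ and their first derivatives. Choose $\ell_0>0$ with $28L\ell_0\le\rho$. In particular, $20L\ell_0\le1$ and $e^{7L\ell_0}\le2$. Define the sections
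$$\Sigma_i=\{d_{i-1}\le3\rho,\ \ 1-n_i=e^{-\sigma\ell_0}\}.$$
Put $s=1-n_i=e^{\sigma\ell}$ and $\pi_k=n_k/s$ for $k\ne i$. In the coordinates $(z,\pi)$ the section $\Sigma_i$ is convex. We give it the norm $|\delta z|+|\delta\pi|$. Asymptotic notation below refers to $\sigma\to\infty$.

*Step 2: passage near a vertex.* While $s$ is small, a solution from $\Sigma_i$ can meet only the guards $B_{i-1}$ and $B_i$, because $w_k\le3\rho$ for all other $k$. Thus $c=g_{i-1}e_i+g_ie_j$, with $g_{i-1}g_i=0$. Substituting $1-q=s(2-s-s|\pi|^2)$ and $A=2+2g_{i-1}+g_i+O(s)$ in (4.1) gives
$$\dot z=G_i(z)+sR_1,\qquad \dot\ell=\omega(z)+sR_2,\qquad \dot\pi=\sigma\big[(1+\omega(z))(e_j-\pi)+sR_3\big].$$
Here the $R_k$ are smooth functions of $(z,s,\pi)$ that do not depend on $\sigma$.

For $\ell\le-\ell_0/2$, the terms $sR_k$ and their first derivatives in $(z,\ell,\pi)$ are exponentially small in $\sigma$. Since $1+\omega\ge0$, the quantity $|\delta z|+|\delta\ell|+|\delta\pi|/\sigma$ grows under the variational equation at a rate bounded independently of $\sigma$. Consequently, on bounded time intervals, $(z,\ell)$ converges to the solution of $\dot z=G_i$, $\dot\ell=\omega$. The convergence is $C^1$ in the initial data.

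The limiting solution returns to $\ell=-\ell_0$ transversally. So the true solution returns there at time $T(z)+o(1)$ and position $Q(z)+o(1)$, with errors that are $C^1$-small in $(z,\pi)$.

For $k\ne i,j$ we have $\dot n_k=\sigma n_k(-1+sR_4)$, with $R_4$ smooth. At the return, $s$ has its initial value. Thus $\pi_k$ has been multiplied by $e^{-\sigma(T+o(1))}$, where again the error is $C^1$-small. As $T>2$, the final value of $\hat\pi=(\pi_k)_{k\ne i,j}$ and its first derivatives are $O(e^{-\sigma})$.

*Step 3: the handover.* At the return, $d_i\le\rho/4$. For a further time $7\ell_0$ we therefore have $d_i\le\rho/2$, and $n$ obeys the autonomous equation $\dot n=\sigma f(n,4e_j)$.

If $\hat\pi=0$, then $n$ stays on the edge from $e_i$ to $e_j$. By Lemma 4.2(4), $\log\frac{n_j}{1-n_j}$ increases at rate at least $\sigma/3$, so $1-n_j\le e^{-4\sigma\ell_0/3}$ after time $7\ell_0$. By Gronwall's inequality the true solution differs from this one by $O(e^{-\sigma+7L\sigma\ell_0})=o(e^{-\sigma\ell_0})$. It therefore reaches $\Sigma_j$ within time $7\ell_0$. By Lemma 4.2(2), it does so with $\dot n_j\ge\frac12\sigma e^{-\sigma\ell_0}$.

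The duration of this passage and the final $n$ do not depend on $z$. Its derivative with respect to $z$ thus has norm at most $e^{7L\ell_0}\le2$. Its derivative with respect to $\hat\pi$ is
$$O\big(e^{(7L+2)\sigma\ell_0}\big)=O(e^{\sigma/2}),$$
where the two extra factors $e^{\sigma\ell_0}$ account for the hitting time and the coordinates on $\Sigma_j$.

Combining this with Step 2 and (6.1), the leg map $\Sigma_i\to\Sigma_j$ has derivative of norm at most $\frac14+o(1)<\frac12$.

*Step 4: the cycle.* The composition of the $N$ leg maps is a contraction $\Pi_0$ of $\Sigma_1$. Its fixed point $Z_0$ gives $\gamma_0$. Each $n_k$ is positive somewhere on $\gamma_0$, hence everywhere, since $f_k\ge-n_k$. The same follows for $w_k$.

From $\mathcal K$, the cue is a multiple of $e_1$ for time $\tau$. By Lemma 4.2(2), $1-n_1$ decays at exponential rate at least $2\sigma/9$. The solution reaches $\Sigma_1$ within time $5\ell_0$ and then converges to $\gamma_0$. ∎

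## 7. Persistence and Global Attraction for Finite $\epsilon$

*Proof of Theorem 2.3.* Fix $\rho$ and $\sigma$ for which Section 5 and Lemma 6.1 both apply. Let $\Sigma'$ be a small closed ball about $Z_0$ in $\Sigma_1$. On $\Sigma'$ the quantities $n_k$ and $Y$ are bounded away from zero. For small $\epsilon$, the constraints $v_k\ge\epsilon/2$ and $y\ge0$ are therefore inactive on
$$\widehat\Sigma=\{(Z,\xi)\in\Omega:Z\in\Sigma'\}.$$
This set is the product of $\Sigma'$ and a box, so it is convex.

On bounded time intervals, Lemma 4.1 and Gronwall's inequality show that $Z(t)$ is within $O(\epsilon)$ of the reduced solution. For a unit initial variation, (4.2) shows likewise that $\delta Z(t)$ is within $O(\epsilon)$ of the reduced variation, and that $\delta\xi(t)=O(\epsilon)$ for $t\ge1$. The velocity $(\dot Z,\dot\xi)$ also solves the variational equation, and $\dot\xi(0)=O(\epsilon^{-2})$ by (A.1). Hence (4.2) gives $\dot\xi(t)=O(\epsilon)$ for $t\ge1$.

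The reduced return is transverse and takes longer than unit time. The full return map $\Pi_\epsilon$ is therefore defined on $\widehat\Sigma$, maps it into itself, and satisfies
$$D\Pi_\epsilon=\begin{pmatrix}D\Pi_0&0\\0&0\end{pmatrix}+O(\epsilon).$$
So $\Pi_\epsilon$ is a contraction. Its fixed point gives a periodic orbit $\gamma_\epsilon$ whose nontrivial Floquet multipliers lie inside the unit circle. The $Z$-component of $\gamma_\epsilon$ is $O(\epsilon)$-close to $\gamma_0$, so it visits the goals as claimed.

Every reduced solution from $\mathcal K$ eventually crosses the interior of $\Sigma'$ transversally. By compactness of $\mathcal K$ and Lemma 4.1, for small $\epsilon$ every solution in $\Omega$ that meets $\{Z\in\mathcal K\}$ later reaches $\widehat\Sigma$. It then converges to $\gamma_\epsilon$. By Lemma 5.5 and Lemma 5.4(2), every solution that does not stall meets this set. Lemma 5.3 completes the proof. ∎

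## 8. Temporal Logic Missions

*Proof of Theorem 2.4.* The Büchi–Landweber theorem [3] states that a player who has a winning strategy in an $\omega$-regular game has one given by a finite automaton. We thus have a finite set $\mathsf Q$, an initial state $\mathsf q_1$, an output map $o$, and a transition map $\mathsf t$ with the following property. For all readings $(b_k)$, the recursion $\mathsf q_{k+1}=\mathsf t(\mathsf q_k,b_k)$ gives $(o(\mathsf q_k),b_k)_{k\ge1}\in\mathcal L$. We may assume that every state is reachable.

Let $\mathcal W$ be the workspace and $\phi_o$ the navigation function of goal $o$. Put $\mathcal D=\mathcal W\times[-2,2]^\nu$, with coordinates $x=(x',x'')$, and regard the sensor values as the $x''$-component of the signal. To each $\mathsf q$ assign three tasks.

- The tasks $\mathrm{go}(\mathsf q)$ and $\mathrm{read}(\mathsf q)$ both project onto $x'$ and use the function $\phi_{o(\mathsf q)}$. Under either one, the register $x''$ follows $u$.
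- The task $\mathrm{latch}(\mathsf q)$ has $P=I$ and uses the function $\phi_{o(\mathsf q)}(x')+\frac14\sum_l\big((x_l'')^2-1\big)^2$. It has one outcome for each $b\in\{-1,1\}^\nu$.

The successors are
$$\mathrm{go}(\mathsf q)\to\mathrm{read}(\mathsf q)\to\mathrm{latch}(\mathsf q)\xrightarrow{\ b\ }\mathrm{go}(\mathsf t(\mathsf q,b)).$$
Assumptions (A1) and (A2) hold. Take $i=\mathrm{go}(\mathsf q_1)$ and apply Theorem 2.2.

In an infinite run starting with task $i$, let $I_k$ be the $k$th read leg and $b_k$ the outcome of the following latch leg. The resulting sequence lies in $\mathcal L$. It remains to check that the solution performs it.

At the start of $I_k$ the robot is within $\rho$ of its goal. It moves $O(\rho)$ during the first $\rho$ units of time, and afterward $\dot x'=-\nabla\phi_{o_k}+O(\rho)$. It therefore stays within $C\rho$ of the goal.

Suppose $u_l\ge\frac12$ on $I_k$. After the first $\rho$ units of time, $\dot x_l''=u_l-x_l''+O(\rho)$. Since $|I_k|\ge\log\frac{1-\rho}\rho$, the leg ends with $x_l''\ge\frac12-C\rho$. The register still exceeds $\frac13$ at time $\rho$ into the latch leg. From then on $\dot x_l''=x_l''-(x_l'')^3+O(\rho)$, which keeps it above $\frac13$. Hence $b_{k,l}=1$. The case $u_l\le-\frac12$ is symmetric.

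From almost every other initial state, Theorem 2.2(b) gives an infinite run. Apply the same argument from its first go leg. The corresponding automaton state is reachable, so the sequence performed is a suffix of one in $\mathcal L$. ∎

## 9. Conclusion

Once its valuation depends on present and recent motivation, the honeybee decision model can replace any finite automaton that sequences navigation tasks. From its starting set the system never takes a wrong transition. From almost every state it completes infinitely many tasks in the programmed order, and for a regular patrol it converges to a single limit cycle.

The results have three limitations. The parameter thresholds are not explicit. The body is kinematic, and its navigation functions are assumed known. Finally, the null set in Theorem 2.2(b) depends on the signal. Part (a) still applies against an environment that observes the robot's exact state, but part (b) does not guarantee progress against it. Such an environment can exploit the metastability present in continuous decision devices [10].

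## Appendix A. Proof of Lemma 4.1

Here $K$ denotes constants that depend on the program, $\rho$, and $\sigma$.

The input to (2.3) lies in $[\epsilon,5+\epsilon]$, so eventually $\epsilon/2\le v_k\le6$. Summing (2.2) gives
$$\epsilon^3\dot y=-y\sum_kv_k(1+m_k)+\sigma(S^2-|m|^2)+\sum_km_k\,\epsilon^3/v_k.$$
The last two terms total at most $\sigma+\frac12$. Hence eventually $y\le2(\sigma+1)/\epsilon$, and so $S\ge\frac34$. By (2.3), eventually $\sum_kv_k\ge\frac12$. The displayed equation then gives, eventually, $y\le2(\sigma+1)$. These bounds on $v_k$ and $y$ also hold throughout $\Omega$.

Under these bounds, $\epsilon^3/v_k$ is at most $2\epsilon^2$ and has Lipschitz constant $4\epsilon$ in $v_k$. Also $m-n=-\epsilon^3yn$ and $\dot n=(\dot m-n\dot S)/S$. It follows that $\dot Z$ is a smooth function of $Z$, $\xi$, $u$, $\epsilon^3$, and the quantities $\epsilon^3/v_k$. This function reduces to $X$ when all its arguments other than $Z$ and $u$ vanish. On $\Omega$ this yields $|\dot Z-X|\le K\epsilon$ and the first inequality in (4.2).

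Substitution also gives
$$\epsilon^3\dot\xi_1=-\xi_1+\epsilon\mathbf 1+R_1,\qquad \epsilon^3\dot\xi_2=-A\xi_2-y\,\langle\mathbf 1+n,\xi_1\rangle+R_2,\tag{A.1}$$
where $R_1,R_2$ are bounded by $K\epsilon^2$ and have Lipschitz constants at most $K\epsilon$ in $(Z,\xi)$. The first equation drives $|\xi_1|_\infty$ below $2\epsilon$ and keeps it there. The middle term of the second is then at most $4(\sigma+1)(N+1)\epsilon$ in absolute value. Since $A\ge1$, the set $\Omega$ is absorbing and forward invariant. In it, $m_U=\epsilon^3y\le K\epsilon^3$.

For two solutions in $\Omega$, put $D=|\delta Z|+|\delta\xi|$. By (A.1), for some $K_1\ge1$,
$$\epsilon^3\tfrac d{dt}|\delta\xi_1|\le-|\delta\xi_1|+K\epsilon D,\qquad \epsilon^3\tfrac d{dt}|\delta\xi_2|\le-|\delta\xi_2|+K_1|\delta\xi_1|+K\epsilon D.$$
For small $\epsilon$, the quantity $E=2K_1|\delta\xi_1|+|\delta\xi_2|$ therefore satisfies
$$\epsilon^3\dot E\le-E/3+K_2\epsilon|\delta Z|$$
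with some $K_2\ge1$. Since $|\delta\dot Z|\le KD$, the function $W=E-6K_2\epsilon|\delta Z|$ satisfies $\epsilon^3\dot W\le-W/4$. Integrating gives the second inequality in (4.2). The argument for the variational equation is identical. ∎

## Appendix B. Proof of Lemma 5.2

Shrink $\theta_1$ so that the closed $\theta_1$-balls about the zeros are disjoint. For all sufficiently small $e$, crossing a shell between radii $\theta_1/2$ and $\theta_1$ lowers $V$ by at least some $b>0$ independent of $e$. Choose $\theta_2<\theta_1/2$ so that on each closed $\theta_2$-ball, $V$ differs from its central value by less than $b/2$. Then take $e$ so small that $V$ decreases at a uniform rate outside these inner balls.

The curve must visit the inner balls at arbitrarily late times. Suppose that an excursion from the inner ball about $p$ leaves the $\theta_1$-ball and next enters the inner ball about $p'$. It lowers $V$ by at least $b$, so $V(p')<V(p)$. There are finitely many zeros, so only finitely many such excursions occur. ∎
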